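\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}

\title{Erd\H os-Szekeres-type theorems\\ for powers of monotone and directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em $t$-th power of a monotone path} has vertices $j_1<j_2<\cdots<j_n$, and $j_a,j_b$ are adjacent whenever $0<b-a\le t$. How large must $N$ be so that every $q$-coloring of the pairs in $\{1,\ldots,N\}$ contains a monochromatic copy of this graph? Denote the answer by $R_t(q,n)$. The argument of Erd\H os and Szekeres gives $R_1(q,n)=(n-1)^q+1$. Balko, Cibulka, Kr\'al and Kyn\v cl asked for the growth rate when $t\ge 2$ is fixed, and Gir\~ao, Janzer and Janzer obtained the upper bounds $n^{4+o(1)}$ for two colors and $n^{O(q\log q)}$ in general. We determine the exponent for every power and every number of colors:
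$$R_t(q,n)=n^{q+o(1)}.$$
The same estimate holds for powers of directed paths in arbitrary $q$-colored tournaments. Our bound is uniform in $t$: for fixed $q$ and $\eps>0$ it is at most $2^{O(t)}n^{q+\eps}$, and a factor exponential in $t$ is necessary.
\end{abstract}

\section{Introduction}

The monotone subsequence theorem of Erd\H os and Szekeres \cite{ES} is a statement about colorings. If the pairs in $[N]=\{1,2,\ldots,N\}$ receive $q$ colors and $N>(n-1)^q$, then there are $j_1<\cdots<j_n$ such that all pairs $\{j_a,j_{a+1}\}$ have the same color. The shortest proof, usually attributed to Seidenberg \cite{Se}, labels each vertex by $q$ numbers, the lengths of the longest monochromatic monotone paths that end there. An edge of color $c$ forces the $c$-th number to increase, so no label is used twice.

Fox, Pach, Sudakov and Suk \cite{FPSS} carried this idea over to hypergraphs. They labeled tuples of vertices by the lengths of the longest paths ending in them, passed to a structure on which the labels are constant, and used the fact that no path can be prolonged inside such a structure. In this way they determined the tower height of the Ramsey numbers of monotone tight paths; see also Moshkovitz and Shapira \cite{MS}. The systematic study of Ramsey numbers of ordered graphs was begun soon afterwards by Balko, Cibulka, Kr\'al and Kyn\v cl \cite{BCKK} and by Conlon, Fox, Lee and Sudakov \cite{CFLS}. A survey is given in \cite{Ba}.

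\medskip

Here we apply the labeling method to powers of paths. Let $P_n^t$ be the graph with vertices $v_1,\ldots,v_n$ and edges $v_av_b$ for $0<b-a\le t$. We regard it either as an ordered graph with $v_1<\cdots<v_n$, or as a digraph with each edge directed from the smaller index to the larger. It contains every ordered graph on $n$ vertices with {\em bandwidth} at most $t$, that is, in which adjacent vertices are at most $t$ positions apart. Ordered Ramsey numbers can be superpolynomial even for matchings \cite{BCKK,CFLS}, and bounded bandwidth is one of the basic conditions known to rule this out. All logarithms in this paper are binary.

\subsection{Ramsey numbers for powers of monotone paths}

Let $R_t(q,n)$ be the least $N$ such that every $q$-coloring of the pairs in $[N]$ contains a monochromatic ordered copy of $P_n^t$. Since $P_n^t$ contains $P_n^1$, we have
\begin{equation}\label{trivial}
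R_t(q,n)\ge R_1(q,n)=(n-1)^q+1.
\end{equation}

Balko, Cibulka, Kr\'al and Kyn\v cl \cite{BCKK} proved that $R_t(2,n)=O_t(n^{128t})$, and asked for the true growth rate for fixed $t$. Mubayi \cite{Mu} showed that $R_2(2,n)=O(n^{19.5})$. Gishboliner, Jin and Sudakov \cite{GJS} reduced the exponent to $4t-2$ for all $t\ge 2$. Gir\~ao, Janzer and Janzer \cite{GJJ} were the first to obtain an exponent independent of $t$. Their bounds for fixed $t$ and $q$, which are the best we know of, are
$$R_t(2,n)\le n^{4+o(1)}\qquad\mbox{and}\qquad R_t(q,n)\le n^{O(q\log q)}.$$
We show that the exponent in (\ref{trivial}) is the correct one.

\begin{theorem}\label{main}
For fixed integers $q\ge 2$ and $t\ge 1$, we have
$$(n-1)^q< R_t(q,n)\le n^q\cdot 2^{O((\log n)^{2/3})}.$$
In particular, $R_t(q,n)=n^{q+o(1)}$.
\end{theorem}

Thus every ordered graph on $n$ vertices with bounded bandwidth has $q$-color ordered Ramsey number at most $n^{q+o(1)}$. Theorem \ref{main} settles the exponent but not the exact order of magnitude: we do not prove that $R_t(q,n)=O(n^q)$.

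\subsection{Powers of directed paths in tournaments}

An ordered complete graph is the same thing as a transitive tournament. Let $\vec R_t(q,n)$ be the least $N$ such that {\em every} tournament on $N$ vertices, with its edges colored by $q$ colors, contains a monochromatic copy of the digraph $P_n^t$. Clearly, $R_t(q,n)\le \vec R_t(q,n)$. Chv\'atal \cite{Ch} and Gy\'arf\'as and Lehel \cite{GL} proved that $\vec R_1(q,n)=(n-1)^q+1$. For a single color, Dragani\'c et al.~\cite{Dr} showed that $\vec R_t(1,n)$ is linear in $n$. For more colors, one can order the vertices and record the direction of each edge in its color (cf.~\cite{FHW}). This gives $\vec R_t(q,n)\le R_t(2q,n)$, so it doubles the exponent even if we use Theorem \ref{main}.

Our proof works directly in tournaments and avoids this loss. It also allows a different length in each color, and $t$ need not be fixed.

\begin{theorem}\label{general}
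There is an absolute constant $C$ with the following property. Let $q\ge 2$ and $t,n_1,\ldots,n_q\ge 1$ be integers, and let $0<\eps\le 1$. Every $q$-edge-colored tournament with at least
$$2^{Ctq^3(\log q)/\eps^2}\,(n_1n_2\cdots n_q)^{1+\eps}$$
vertices contains a copy of $P^t_{n_c}$ in color $c$, for some $c\in[q]$.
\end{theorem}

Optimizing $\eps$ gives the following estimate, which contains the upper bound in Theorem \ref{main}.

\begin{corollary}\label{optimized}
For every $q\ge 2$ there is a constant $C_q$ such that, for all $t\ge 1$ and $n\ge 2$,
$$\vec R_t(q,n)\le n^q\cdot 2^{C_q\left(t+t^{1/3}(\log n)^{2/3}\right)}.$$
\end{corollary}

A standard product coloring shows that the exponential dependence on $t$ cannot be avoided.

\begin{theorem}\label{lower}
For all integers $q\ge 2$ and $n>t\ge 2$, we have $R_t(q,n)> 2^{t/2}\left(\frac{n}{2t}\right)^q$.
\end{theorem}

\subsection{The method}\label{method}

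To prolong a copy of $P_n^t$ we need its last $t$ vertices, so the labels of \cite{FPSS} now belong to monochromatic cliques. Labels of this kind, combined with the counting argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}, underlie the earlier work on the problem; see in particular \cite{GJS,GJJ}. The difficulty is to keep the labels constant in all colors at once. We can cover a large set by red cliques with nearly equal labels. But when we go on to sort this set by its blue labels, the red cliques may fall apart.

We overcome this in two steps. First, we let each path end in a {\em rich} set, in which even a very small fraction of the vertices still contains a clique of the right color. We divide the range of possible lengths in each color into $K$ intervals, and sort the rich sets by the interval of their label. This costs a factor of about $K$ in the number of vertices for each color, and the information gained survives many later restrictions.

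Second, we reuse this information. After sorting in all $q$ colors, we find a color $c$ and a constant fraction of the remaining vertices on which the paths of color $c$ are $K$ times shorter than before. At this point we have paid $K^q$ and gained only $K$. However, the sorting in the other $q-1$ colors is still valid, so we sort again in color $c$ alone. Every further round costs $O(K)$ and gains $K$. After many rounds the initial payment becomes negligible.

\vspace{0.1cm}
\noindent {\bf Organization:} Section \ref{brooms} introduces the labeled objects and contains the lemmas needed for a single round. The rounds are put together in Section \ref{upper}, where we prove Theorem \ref{general} and Corollary \ref{optimized}, and hence Theorem \ref{main}. Theorem \ref{lower} is proved in Section \ref{lowersect}. Section \ref{concluding} lists some open problems.

\section{Brooms and levels}\label{brooms}

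Fix integers $q\ge 2$ and $t\ge 1$, and a tournament on a vertex set $V$ whose edges are colored with the elements of $[q]$. Put
\begin{equation}\label{sbeta}
s=8qt\qquad\mbox{and}\qquad \beta=\frac{1}{16q(22q)^t}.
\end{equation}
The definitions below also involve a real number $0<\delta<1$ and an integer $K\ge 2$, which will be specified in Section \ref{upper}.

We call $v$ a {\em $c$-outneighbor} of $u$ if the edge between them is directed from $u$ to $v$ and has color $c$. For disjoint sets $X$ and $Y$, we write $X\to_c Y$ if every vertex of $Y$ is a $c$-outneighbor of every vertex of $X$. A {\em $c$-clique} is a vertex set that induces a transitive tournament with all edges of color $c$. Let $\omega_c(X)$ denote the size of the largest $c$-clique in $X$.

A nonempty set $U$ is {\em $c$-rich} if every subset of $U$ with at least $\delta|U|$ elements contains a $c$-clique of size $s$. A {\em $c$-broom of length $\ell\ge 0$} in $X$ is a sequence $(Q_1,\ldots,Q_\ell;U)$ of pairwise disjoint subsets of $X$ such that each $Q_i$ is a $c$-clique of size $t$, the set $U$ is $c$-rich, and
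$$Q_1\to_c Q_2\to_c\cdots\to_c Q_\ell\to_c U.$$
We call $U$ the {\em head} and $Q_1\cup\cdots\cup Q_\ell$ the {\em handle} of the broom. A $c$-broom of length $0$ is simply a $c$-rich set.

Let $\lambda_c(X)$ be the least $\ell\ge 0$ for which $X$ contains no $c$-broom of length $\ell$. Deleting $Q_1$ from a broom leaves a broom, so the lengths of the $c$-brooms in $X$ are exactly the nonnegative integers smaller than $\lambda_c(X)$. Neither $\omega_c$ nor $\lambda_c$ can increase when we pass to a subset.

\begin{observation}\label{handle}
If the tournament contains no copy of $P_n^t$ in color $c$, then $\lambda_c(V)\le n$.
\end{observation}

\noindent{\bf Proof.}
Suppose that $(Q_1,\ldots,Q_n;U)$ is a $c$-broom. List the vertices of $Q_1,Q_2,\ldots,Q_n$ in turn, each clique in its transitive order. Two vertices at most $t$ positions apart belong to the same clique or to consecutive cliques. Hence the first $n$ vertices of the list span a copy of $P_n^t$ in color $c$.
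\qed

\medskip

The next definition describes a set on which the label in color $c$ is nearly constant. Let $Y\subseteq V$ satisfy $\lambda_c(Y)\ge 1$, and write $\Delta=\lceil \lambda_c(Y)/K\rceil$. A set $Z\subseteq Y$ is a {\em $c$-level of $Y$} if, for some integer $h\ge 0$,
\begin{enumerate}
\item[(L1)] $Z$ is a union of pairwise disjoint sets, each of which is the head of a $c$-broom in $Y$ of length at least $h$; and
\item[(L2)] no $c$-broom in $Y$ of length at least $h+\Delta$ has its head contained in $Z$.
\end{enumerate}
The handles of these brooms may lie anywhere in $Y$, and different handles may overlap.

\begin{lemma}\label{sorting}
If $\lambda_c(Y)\ge 1$, then $Y$ can be partitioned into $K$ (possibly empty) $c$-levels of $Y$ and one further set that contains no $c$-rich subset.
\end{lemma}

\noindent{\bf Proof.}
We define $Z_{K-1},Z_{K-2},\ldots,Z_0$ in this order. At step $j$, consider the heads of $c$-brooms in $Y$ of length at least $j\Delta$ that avoid $Z_{j+1}\cup\cdots\cup Z_{K-1}$. Take a maximal family of pairwise disjoint such heads, and let $Z_j$ be its union. Then (L1) holds with $h=j\Delta$.

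For $j=K-1$, condition (L2) holds because $K\Delta\ge\lambda_c(Y)$. For $j<K-1$, the maximality at step $j+1$ implies that the head of every $c$-broom in $Y$ of length at least $(j+1)\Delta$ meets $Z_{j+1}\cup\cdots\cup Z_{K-1}$. Such a head is not contained in $Z_j$, so (L2) holds again. Finally, by the maximality at step $0$, every $c$-rich subset of $Y$ meets one of the sets $Z_j$.
\qed

\medskip

Call a vertex $u\in X$ {\em $c$-heavy in $X$} if it has at least $|X|/(4q)$ $c$-outneighbors in $X$.

\begin{lemma}\label{popular}
If $|X|\ge 4$, then there is a color $c$ such that at least $|X|/(4q)$ vertices are $c$-heavy in $X$.
\end{lemma}

\noindent{\bf Proof.}
Let $D$ be the set of vertices of $X$ whose outdegree in $X$ is less than $|X|/4$. If $D$ is nonempty, then one of its vertices has outdegree at least $(|D|-1)/2$ in $D$. Therefore $|D|<|X|/2+1\le 3|X|/4$. Each of the at least $|X|/4$ vertices in $X\setminus D$ is $c$-heavy for some $c$, and the lemma follows from the pigeonhole principle.
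\qed

\medskip

For ordinary paths, a set with constant label in color $c$ spans no edge of color $c$. The following lemma is the substitute for this fact. Note that the set $X$ in it may be a very small part of the level $Z$.

\begin{lemma}\label{extension}
Let $Z$ be a $c$-level of $Y$, and let $X\subseteq Z$. Suppose that at least $\delta|Z|$ vertices are $c$-heavy in $X$, and that $\beta|X|\ge t\lambda_c(Y)$. Then there is a set $B\subseteq X$ with
$$|B|\ge\beta|X|\qquad\mbox{and}\qquad\lambda_c(B)<\lambda_c(Y)/K.$$
\end{lemma}

\noindent{\bf Proof.}
Let $h$ and $\Delta$ be as in the definition of a level, and let $A$ be the set of vertices that are $c$-heavy in $X$. Since $|A|\ge\delta|Z|$, condition (L1) provides a $c$-broom $(Q_1,\ldots,Q_\ell;U)$ in $Y$ with $\ell\ge h$ and $|A\cap U|\ge\delta|U|$. As $U$ is $c$-rich, $A\cap U$ contains a $c$-clique $E$ of size $s$.

We now use the count from \cite{KST}. At least $s|X|/(4q)=2t|X|$ edges of color $c$ are directed from $E$ to $X$. The vertices of $X$ that receive fewer than $t$ of these edges account for at most $t|X|$ of them, and no vertex receives more than $s$. So at least $t|X|/s=|X|/(8q)$ vertices of $X$ are $c$-outneighbors of at least $t$ vertices of $E$. The number of $t$-element subsets of $E$ is
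$${s\choose t}\le (8eq)^t\le(22q)^t.$$
Hence one such subset $Q$ has at least $2\beta|X|$ common $c$-outneighbors in $X$. Let $B$ consist of those common $c$-outneighbors in $X$ that do not belong to $Q_1\cup\cdots\cup Q_\ell$. This handle has $t\ell<t\lambda_c(Y)\le\beta|X|$ vertices, so $|B|\ge\beta|X|$.

Suppose that $B$ contains a $c$-broom $(Q'_1,\ldots,Q'_{\Delta-1};U')$ of length $\Delta-1$. The set $Q$ is a $c$-clique contained in $U$, and $Q\to_c B$. Therefore
$$(Q_1,\ldots,Q_\ell,Q,Q_1',\ldots,Q'_{\Delta-1};U')$$
is a $c$-broom in $Y$. Its length is $\ell+\Delta\ge h+\Delta$, and its head lies in $B\subseteq Z$. This contradicts (L2). We conclude that $\lambda_c(B)\le\Delta-1<\lambda_c(Y)/K$.
\qed

\section{An upper bound on $\vec R_t(q,n)$}\label{upper}

We keep the notation of the previous section and fix $0<\eps\le 1$. Set
$$K=\left\lceil (2/\beta)^{2/\eps}\right\rceil,\qquad L=\lfloor 4q/\eps\rfloor+1,\qquad
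\delta=(2K)^{-q}\left(\frac{\beta}{2K}\right)^{L}(4q)^{-qs-1},\qquad W=\delta^{-2}(4q)^s.$$
Here $L$ will be the number of applications of Lemma \ref{extension}, and $\delta$ is small enough for rich sets to survive all of them.

For a nonempty set $X\subseteq V$ and a color $c$, define
$$w_c(X)=\begin{cases}(4q)^{\omega_c(X)}&\mbox{if }\omega_c(X)<s,\\[1mm]
W\cdot\max\{1,\lambda_c(X)\}^{1+\eps}&\mbox{if }\omega_c(X)\ge s,\end{cases}$$
and let $w(X)=\prod_{c=1}^q w_c(X)$ be the {\em weight} of $X$. We have $w_c(X)\ge 1$. Since $W\ge(4q)^s$, no $w_c$ increases when we pass to a nonempty subset.

\begin{theorem}\label{weight}
Every nonempty set $X\subseteq V$ satisfies $|X|<4w(X)/\delta$.
\end{theorem}

\noindent{\bf Proof.}
Suppose not, and let $S\subseteq V$ be a nonempty set for which $|S|/w(S)$ is as large as possible. Then
\begin{equation}\label{large}
\delta|S|\ge 4w(S).
\end{equation}
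We will construct a subset of $S$ with a larger ratio. Call a color $c$ {\em active} if $\omega_c(S)\ge s$, and {\em passive} otherwise.

\begin{claim}\label{rich}
If $c$ is active, then every $X\subseteq S$ with $|X|\ge\delta|S|$ is $c$-rich.
\end{claim}

Otherwise, $X$ has a subset $X'$ with $|X'|\ge\delta^2|S|$ and $\omega_c(X')<s$. Then
$$w_c(X')<(4q)^s=\delta^2W\le\delta^2w_c(S).$$
The other factors of the weight do not increase, so $w(X')<\delta^2w(S)$. This gives $|X'|/w(X')>|S|/w(S)$, contrary to the choice of $S$.

\begin{claim}\label{biglevel}
If $c$ is active, then every $Y\subseteq S$ with $|Y|\ge 2K\delta|S|$ has a $c$-level of size at least $|Y|/(2K)$.
\end{claim}

Indeed, $\lambda_c(Y)\ge 1$ by Claim \ref{rich}, so Lemma \ref{sorting} splits $Y$ into $K+1\le 2K$ parts. The largest part has at least $|Y|/(2K)\ge\delta|S|$ elements, so it is $c$-rich by Claim \ref{rich}. It must therefore be one of the $K$ levels.

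\medskip

We now shrink a set $X\subseteq S$ in rounds. Each round is assigned a color. At any given moment, let $r_c$ be the number of completed rounds of color $c$. Let $r$ be the sum of $r_c$ over the active colors, and $p$ the sum of $r_c$ over the passive colors. We stop as soon as $r=L$. Between rounds, we maintain the following properties.
\begin{enumerate}
\item[(a)] $|X|\ge(2K)^{-q}\left(\frac{\beta}{2K}\right)^{r}(4q)^{-p}\,|S|$.
\item[(b)] For every active color $c$, we have a set $Y_c\subseteq S$ and a $c$-level $Z_c$ of $Y_c$ such that $X\subseteq Z_c$ and $\lambda_c(Y_c)\le K^{-r_c}\lambda_c(S)$.
\item[(c)] For every passive color $c$, we have $\omega_c(X)\le\omega_c(S)-r_c$.
\end{enumerate}
By (a), the set $X$ is nonempty. By (c), it follows that $r_c<s$ for every passive color, so $p\le qs$. Since also $r\le L$, property (a) and the definition of $\delta$ give
\begin{equation}\label{stilllarge}
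|X|\ge 4q\delta|S|.
\end{equation}

To set up the process, begin with $X=S$ and go through the active colors one at a time. For each such $c$, put $Y_c=X$, take a $c$-level $Z_c$ of $Y_c$ with $|Z_c|\ge|Y_c|/(2K)$, and replace $X$ by $Z_c$. Claim \ref{biglevel} applies every time, because $|Y_c|\ge(2K)^{1-q}|S|\ge 2K\delta|S|$. At the end, (a)--(c) hold with all $r_c$ equal to $0$.

Now assume that (a)--(c) hold and $r<L$. By (\ref{large}) and (\ref{stilllarge}), we have $|X|\ge 4$. Lemma \ref{popular} gives a color $c$ such that at least $|X|/(4q)\ge\delta|S|$ vertices are $c$-heavy in $X$. We assign this color to the next round.

\medskip

\noindent{\sc Case 1:} $c$ is passive. Choose a vertex $v$ that is $c$-heavy in $X$, and replace $X$ by the set of $c$-outneighbors of $v$ in $X$. The size of $X$ drops by a factor of at most $4q$. Adding $v$ to a $c$-clique in the new set produces a $c$-clique in the old one, so $\omega_c(X)$ drops by at least one. Thus (a) and (c) are maintained. Property (b) is inherited by subsets of $X$.

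\medskip

\noindent{\sc Case 2:} $c$ is active. We apply Lemma \ref{extension} to $X\subseteq Z_c\subseteq Y_c$. Its first hypothesis holds because $\delta|S|\ge\delta|Z_c|$. For the second, note that $\delta\le\beta$, and hence $\beta W\ge 1/\beta\ge t$. Using (\ref{stilllarge}) and (\ref{large}), we get
$$\beta|X|\ge\beta\delta|S|\ge\beta w(S)\ge\beta W\lambda_c(S)\ge t\lambda_c(Y_c).$$
The lemma provides $B\subseteq X$ with $|B|\ge\beta|X|$ and $\lambda_c(B)<\lambda_c(Y_c)/K$. By (a), together with $r+1\le L$ and $p\le qs$, we have
$$\frac{|B|}{2K}\ge(2K)^{-q}\left(\frac{\beta}{2K}\right)^{r+1}(4q)^{-p}\,|S|\ge\delta|S|.$$
So, by Claim \ref{biglevel}, $B$ has a $c$-level $Z$ with $|Z|\ge|B|/(2K)$. Replace $Y_c$ by $B$, and replace both $Z_c$ and $X$ by $Z$. Then (a) holds with $r+1$ in place of $r$, and (b) holds for the color $c$ with $r_c+1$ in place of $r_c$. For every other active color $c'$, we keep the sets $Y_{c'}$ and $Z_{c'}$ unchanged. Since $X$ has only become smaller, (b) still holds for these colors, and so does (c).

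\medskip

A new round can be played whenever $r<L$, and Case 1 occurs at most $qs$ times. Hence the process reaches $r=L$. Consider the final set $X$. If $c$ is active, then $X$ is $c$-rich by (\ref{stilllarge}) and Claim \ref{rich}. Thus $\omega_c(X)\ge s$, and (b) gives
$$1\le\lambda_c(X)\le\lambda_c(Y_c)\le K^{-r_c}\lambda_c(S).$$
It follows that $w_c(X)\le K^{-(1+\eps)r_c}w_c(S)$. If $c$ is passive, then $w_c(X)\le(4q)^{-r_c}w_c(S)$ by (c). Multiplying over all colors, we obtain
$$w(X)\le K^{-(1+\eps)L}(4q)^{-p}\,w(S).$$
Combined with (a), this yields
$$\frac{|X|}{w(X)}\ge(2K)^{-q}\left(\frac{\beta K^{\eps}}{2}\right)^{L}\frac{|S|}{w(S)}.$$
We chose $K$ so that $K^{\eps/2}\ge 2/\beta$, and $L$ so that $\eps L/2>2q$. Therefore
$$\left(\frac{\beta K^{\eps}}{2}\right)^{L}\ge K^{\eps L/2}>K^{2q}\ge(2K)^q.$$
Hence $|X|/w(X)>|S|/w(S)$, which contradicts the choice of $S$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{general}.}
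Suppose that, for every $c$, the tournament has no copy of $P_{n_c}^t$ in color $c$. By Observation \ref{handle}, we have $\lambda_c(V)\le n_c$. So $w_c(V)\le Wn_c^{1+\eps}$, in both cases of the definition of $w_c$. Theorem \ref{weight} gives
$$|V|<\frac{4W^q}{\delta}\,(n_1n_2\cdots n_q)^{1+\eps}.$$
It remains to estimate the first factor; all implied constants here are absolute. By (\ref{sbeta}), we have $\log(1/\beta)=O(t\log q)$, so $\log K=O(t(\log q)/\eps)$. Since $L\le 5q/\eps$ and $s=8qt$, we get
$$\log(1/\delta)=O\left(\frac{tq\log q}{\eps^2}+tq^2\log q\right)=O\left(\frac{tq^2\log q}{\eps^2}\right).$$
The same estimate holds for $\log W$. Thus $\log(4W^q/\delta)=O(tq^3(\log q)/\eps^2)$, as required.
\qed

\medskip

\noindent{\bf Proof of Corollary \ref{optimized} and Theorem \ref{main}.}
Apply Theorem \ref{general} with $n_1=\cdots=n_q=n$. We obtain
$$\log\left(\vec R_t(q,n)/n^q\right)=O_q\left(t/\eps^2+\eps\log n\right).$$
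If $t\le\log n$, take $\eps=(t/\log n)^{1/3}$, so that both terms equal $t^{1/3}(\log n)^{2/3}$. If $t>\log n$, take $\eps=1$, so that both terms are at most $t$. This proves the corollary. Theorem \ref{main} follows from the corollary, the inequality $R_t(q,n)\le\vec R_t(q,n)$, and (\ref{trivial}).
\qed

\section{A lower bound on $R_t(q,n)$}\label{lowersect}

We substitute a Ramsey coloring into the extremal coloring for monotone paths. Let $r(k;q)$ denote the classical $q$-color Ramsey number of the complete graph on $k$ vertices.

\begin{lemma}\label{product}
For all integers $q\ge 2$ and $n>t\ge 1$, we have
$$R_t(q,n)>\big(r(t+1;q)-1\big)\left\lfloor\frac{n-1}{t}\right\rfloor^q.$$
\end{lemma}

\noindent{\bf Proof.}
Let $m=\lfloor(n-1)/t\rfloor$. Take consecutive intervals $I_x$, each with $r(t+1;q)-1$ vertices, indexed by the vectors $x\in[m]^q$ in lexicographic order. Color the pairs inside each interval so that no $t+1$ vertices form a monochromatic clique. For $x\ne y$, the color of every pair between $I_x$ and $I_y$ is the first coordinate in which $x$ and $y$ differ.

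Consider an ordered copy of $P^t_\ell$ in color $c$. Its vertices in any one interval are consecutive along the path. There are at most $t$ of them, since any $t+1$ consecutive vertices form a clique. Whenever the path moves from $I_x$ to a later interval $I_y$, we have $x_c<y_c$. So it visits at most $m$ intervals, and $\ell\le tm<n$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{lower}.}
Erd\H os \cite{Er} proved that $r(k;2)>2^{k/2}$ for $k\ge 3$. Hence, for $t\ge 2$, we have $r(t+1;q)-1\ge\lfloor 2^{(t+1)/2}\rfloor\ge 2^{t/2}$. Moreover, $m=\lfloor(n-1)/t\rfloor$ satisfies $n\le(m+1)t\le 2mt$. The theorem now follows from Lemma \ref{product}.
\qed

\section{Concluding Remarks}\label{concluding}

\noindent $1$. It remains open whether $R_t(q,n)=O(n^q)$ for fixed $t$ and $q$, even when $t=q=2$. Our argument loses a constant factor in each round, and it needs $\delta$ to be small enough to last for many rounds. Balancing these losses leads to the exponent $2/3$ in Theorem \ref{main}. We do not know whether the factor $2^{O((\log n)^{2/3})}$ can be replaced even by a power of $\log n$.

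\vspace{0.1cm}
\noindent $2$. For fixed $q$ and $\eps$, Theorems \ref{general} and \ref{lower} show that both $R_t(q,n)$ and $\vec R_t(q,n)$ lie between $2^{\Omega(t)}n^q$ and $2^{O(t)}n^{q+\eps}$, provided that $n>t$ and $t$ is large. Since $R_t(q,t+1)=r(t+1;q)$, sharp bounds in this whole range would include the classical Ramsey numbers. Lemma \ref{product} suggests asking whether $R_t(q,n)\le r(t+1;q)^{C}\,n^{q+o(1)}$ for an absolute constant $C$.

\vspace{0.1cm}
\noindent $3$. The $t$-th power of a $3$-uniform monotone path on $v_1<\cdots<v_n$ consists of the triples $\{v_a,v_b,v_c\}$ with $a<b<c\le a+t+1$. For $t=1$ and fixed $q$, its $q$-color ordered Ramsey number is $2^{n^{q-1+o(1)}}$, by \cite{FPSS}. For fixed $t\ge 2$, Theorem \ref{main} and the reduction of Erd\H os and Rado \cite{ER} from triples to pairs give the upper bound $2^{n^{2q+o(1)}}$. Is the exponent independent of $t$ here too?

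\end{document}
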